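\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\lto}{\multimap}
\newcommand{\Par}{\mathbin{\bindnasrepma}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bang}{{!}}
\newcommand{\LL}{\mathbf{LL}}
\newcommand{\ILL}{\mathbf{ILL}}
\newcommand{\MLL}{\mathbf{MLL}}
\newcommand{\MALL}{\mathbf{MALL}}
\newcommand{\MELL}{\mathbf{MELL}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Proof that 1-Only Linear Logic\\ Simulates Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
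Kanovich proved that propositional Linear Logic keeps its complexity when
its formulas are built from one literal, from the constant~$\bot$ alone, or
from the unit~$\one$ alone. In each of the three cases derivability is
\begin{enumerate}
\item[(a)] NP-complete with the multiplicatives,
\item[(b)] PSPACE-complete once $\with$ is added,
\item[(c)] undecidable once $\bang$ is added as well.
\end{enumerate}
We give a short proof of these results, and of his simulation of the
multiplicative-exponential fragment. Write $E_k$ for the par of $k$ units.
In a formula with literals $q_1,\dots,q_n$, expressed through $\lto$,
$\with$, $\bang$ and $\bot$, we replace $\bot$ by $E_N$ and $q_i$ by
$E_{N-i}\lto E_N$, where $N=2n+2$. This encoding is fair because any phase
model, valuation included, can be stored in the pole of another one. The
proof of fairness involves no analysis of derivations.
\end{abstract}

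\tableofcontents

\section{Introduction and Summary}

In classical logic a formula without literals can simply be evaluated. In
Girard's Linear Logic~\cite{Gir87} such formulas are as hard as arbitrary
ones. This is the subject of Kanovich's paper~\cite{Kan94}, whose main
theorems we reprove here.

Formulas are built from positive literals and the constants $\bot,\one$ by
$\otimes,\Par,\lto,\with,\oplus,\bang$. We abbreviate $A\lto\bot$ to
$\neg A$ and $\neg\bang\neg A$ to ${?}A$; implications associate to the
right. Derivability refers to the usual calculus of Table~\ref{trules}, in
which Cut is admissible~\cite{Gir87}. The fragment $\LL(\sigma)$ consists
of the sequents whose connectives and constants come from~$\sigma$. In
$\LL^1(\sigma)$ only one literal~$p$ is allowed, and in $\LL^0(\sigma)$
none. One fragment \emph{polynomially simulates} another if derivability in
the second is polynomial-time many-one reducible to derivability in the first.

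Put $\MLL=\LL(\otimes,\Par,\lto,\bot,\one)$. Adding $\with,\oplus$ gives
$\MALL$, and adding $\bang$ instead gives $\MELL$. As in~\cite{Kan94}, we
start from the known results for an \emph{unrestricted} supply of literals.
\begin{enumerate}
\item[(K1)] $\MLL$ is NP-complete~\cite{Kan92,LMSS}.
\item[(K2)] $\MALL$ is PSPACE-complete~\cite{LMSS}.
\item[(K3)] A Petri net leads from a marking $W$ to a marking $Z$ if and
  only if $W,\bang\Gamma\vdash Z$ is derivable. Here markings are written
  as tensor products of literals, and $\Gamma$ has one implication
  $X\lto Y$ for each transition~\cite{KanPetri}.\footnote{A recent
  preprint~\cite{BLS} obtains the decidability of all of $\MELL$. We do not
  use it.}
\item[(K4)] From a many-counter Minsky machine and an initial configuration
  one can effectively write a sequent of $\LL(\otimes,\lto,\oplus,\bang)$
  that is derivable if and only if the machine reaches its halting
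  configuration~\cite{KanMinsky}. In particular Linear Logic is
  undecidable, as first shown in~\cite{LMSS}.
\end{enumerate}

The work on removing the literals went as follows.
\begin{enumerate}
\item[(a)] Lincoln and Winkler~\cite{LW} showed that constant-only $\MLL$
  is NP-complete. Kanovich showed the same for $\LL^1(\lto)$
  (see~\cite{Kan94}).
\item[(b)] Kanovich~\cite{Kan94} treated additives and exponentials. He
  reduces to sequents of a Horn-like shape and encodes literals by several
  nested layers of auxiliary formulas. He proves the encoding \emph{fair},
  that is, derivability-reflecting, by extracting programs with a stack
  from cut-free derivations. This rests on a count modulo $9N$ and on four
  lemmas, each with a long case analysis.
\item[(c)] In~\cite{KanNeutrals} he announced \emph{strongly independent}
  sets of constant-only formulas, with the same applications. Their members
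  can replace the literals of any formula over
  $\one,\otimes,\lto,\oplus,\with,\bang$ without affecting
  derivability.\footnote{We know~\cite{KanNeutrals} only through its
  abstract and the author's 1994 announcement. Strong independence is a
  different statement from the theorems below, and we neither use nor
  reprove it.} For non-commutative multiplicative logic see also
  M\'etayer~\cite{Met}.
\end{enumerate}

The next three theorems contain Theorems 1.1--1.3 of~\cite{Kan94}, item by
item.

\begin{theorem}[One literal]\label{tone}\leavevmode
\begin{enumerate}
\item[(1)] Derivability in $\LL^1(\otimes,\Par,\lto)$ is NP-complete.
\item[(2)] So is derivability in $\LL^1(\lto)$.
\item[(3)] Derivability in $\LL^1(\lto,\with)$ is PSPACE-complete.
\item[(4)] $\LL^1(\lto,\bang)$ polynomially simulates $\MELL$. Hence it
  polynomially simulates $\ILL(\otimes,\lto,\bang)$ and encodes Petri net
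  reachability.\footnote{$\ILL(\otimes,\lto,\bang)$ consists of the sequents
  $\Sigma\vdash A$ of $\LL(\otimes,\lto,\bang)$. For these, classical and
  intuitionistic derivability agree~\cite{Sch}. Indeed, making all literals
  true shows that no derivable $\bot$-free sequent has an empty succedent.
  So every sequent in a cut-free derivation of $\Sigma\vdash A$ has exactly
  one formula on the right.}
\item[(5)] $\LL^1(\lto,\with,\bang)$ polynomially simulates full Linear
  Logic. It encodes many-counter Minsky machines and is undecidable.
\end{enumerate}
\end{theorem}

\begin{theorem}[$\bot$ only]\label{tbot}\leavevmode
\begin{enumerate}
\item[(1)] Derivability in $\LL^0(\otimes,\Par,\bot)$ is NP-complete.
\item[(2)] So is derivability in $\LL^0(\lto,\bot)$.
\item[(3)] Derivability in $\LL^0(\lto,\with,\bot)$ is PSPACE-complete.
\item[(4)] Item (4) of Theorem~\ref{tone} holds for $\LL^0(\lto,\bang,\bot)$.
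\item[(5)] Item (5) of Theorem~\ref{tone} holds for
  $\LL^0(\lto,\with,\bang,\bot)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Unit only]\label{tunit}\leavevmode
\begin{enumerate}
\item[(1)] A sequent of $\LL^0(\otimes,\lto,\one)$ is derivable if and only
  if it has exactly one formula on the right.
\item[(2)] Derivability in $\LL^0(\Par,\lto,\one)$ is NP-complete.
\item[(3)] Derivability in $\LL^0(\Par,\lto,\with,\one)$ is PSPACE-complete.
\item[(4)] Item (4) of Theorem~\ref{tone} holds for
  $\LL^0(\Par,\lto,\bang,\one)$.
\item[(5)] Item (5) of Theorem~\ref{tone} holds for
  $\LL^0(\Par,\lto,\with,\bang,\one)$.
\end{enumerate}
Items (2)--(5) remain true when $\otimes$ is added.
\end{theorem}

Our contribution is the proof, namely the encoding of
Definition~\ref{denc} and the model of Lemma~\ref{lkey}. The other ideas are
borrowed. From~\cite{Kan94} we take the coding of a literal by the length of
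a chain $p\lto\cdots\lto p$, and the reduction of all three fragments to the
$\bot$-only one. Letting an arbitrary formula play the part of~$\bot$ is the
familiar negative translation; see~\cite{Tro,Lau} for Linear Logic. The use
of a phase model to show that an encoding is fair goes back to
Lafont~\cite{Laf96}.

We proceed in three steps.
\begin{enumerate}
\item[(a)] Section~\ref{snorm} removes the connectives we do not need, and
  Section~\ref{sphase} recalls phase semantics.
\item[(b)] Section~\ref{smain} defines the encoding, proves it fair, and
  deduces the three theorems.
\item[(c)] Section~\ref{stech} proves the key lemma, and also the two items
  that do not come from the encoding.
\end{enumerate}

\begin{table}[tp]
\small
\begin{gather*}
\frac{}{A\vdash A}\qquad
\frac{}{\bot\vdash{}}\,\mathrm{L}\bot\qquad
\frac{\Sigma\vdash\Phi}{\Sigma\vdash\bot,\Phi}\,\mathrm{R}\bot\qquad
\frac{\Sigma\vdash\Phi}{\Sigma,\one\vdash\Phi}\,\mathrm{L}\one\qquad
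\frac{}{{}\vdash\one}\,\mathrm{R}\one\\[1ex]
\frac{\Sigma\vdash A,\Phi\quad\Sigma',B\vdash\Phi'}
     {\Sigma,\Sigma',A\lto B\vdash\Phi,\Phi'}\,\mathrm{L}{\lto}\qquad
\frac{\Sigma,A\vdash B,\Phi}{\Sigma\vdash A\lto B,\Phi}\,\mathrm{R}{\lto}\\[1ex]
\frac{\Sigma,A,B\vdash\Phi}{\Sigma,A\otimes B\vdash\Phi}\,\mathrm{L}{\otimes}\qquad
\frac{\Sigma\vdash A,\Phi\quad\Sigma'\vdash B,\Phi'}
     {\Sigma,\Sigma'\vdash A\otimes B,\Phi,\Phi'}\,\mathrm{R}{\otimes}\\[1ex]
\frac{\Sigma,A\vdash\Phi\quad\Sigma',B\vdash\Phi'}
     {\Sigma,\Sigma',A\Par B\vdash\Phi,\Phi'}\,\mathrm{L}{\Par}\qquad
\frac{\Sigma\vdash A,B,\Phi}{\Sigma\vdash A\Par B,\Phi}\,\mathrm{R}{\Par}\\[1ex]
\frac{\Sigma,A_i\vdash\Phi}{\Sigma,A_1\with A_2\vdash\Phi}\quad
\frac{\Sigma\vdash A,\Phi\quad\Sigma\vdash B,\Phi}{\Sigma\vdash A\with B,\Phi}\quad
\frac{\Sigma,A\vdash\Phi\quad\Sigma,B\vdash\Phi}{\Sigma,A\oplus B\vdash\Phi}\quad
\frac{\Sigma\vdash A_i,\Phi}{\Sigma\vdash A_1\oplus A_2,\Phi}\\[1ex]
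\frac{\Sigma,A\vdash\Phi}{\Sigma,\bang A\vdash\Phi}\qquad
\frac{\bang\Sigma\vdash A}{\bang\Sigma\vdash\bang A}\qquad
\frac{\Sigma\vdash\Phi}{\Sigma,\bang A\vdash\Phi}\qquad
\frac{\Sigma,\bang A,\bang A\vdash\Phi}{\Sigma,\bang A\vdash\Phi}
\end{gather*}
\caption{The sequent calculus. Both sides of a sequent are multisets.}
\label{trules}
\end{table}

\section{Normalized Sequents}\label{snorm}

Linear Logic can be presented with $\bot$, $\with$ and two implications
only; compare~\cite{Mil,Has}. This is the only normal form we need. It is
more liberal than the one in~\cite{Kan94}, since nesting is unrestricted.

\begin{definition}
\emph{Normalized formulas} are generated by the grammar
\[
 A,B\ ::=\ q\ \mid\ \bot\ \mid\ A\lto B\ \mid\ A\with B\ \mid\ \bang A\lto B,
\]
where $q$ ranges over literals. A \emph{normalized sequent} is a sequent
$\vdash A$ with $A$ normalized.
\end{definition}

\begin{lemma}\label{lnorm}
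Every sequent $S$ can be turned, in polynomial time, into a normalized
sequent of linear size that is derivable if and only if $S$ is. The result
contains $\with$ only if $S$ contains $\with$ or $\oplus$, and contains
$\bang$ only if $S$ does.
\end{lemma}

\begin{proof}
A sequent $A_1,\dots,A_k\vdash B_1,\dots,B_m$ is derivable if and only if
\begin{equation}\label{eseq}
 \vdash A_1\lto\cdots\lto A_k\lto\neg B_1\lto\cdots\lto\neg B_m\lto\bot
\end{equation}
is. Rewrite each subformula once, from the inside out, by the standard
equivalences
\begin{gather*}
 \one\equiv\neg\bot,\qquad
 A\otimes B\equiv\neg(A\lto\neg B),\qquad
 A\Par B\equiv\neg A\lto B,\\
 A\oplus B\equiv\neg(\neg A\with\neg B),\qquad
 \bang A\equiv\neg(\bang A\lto\bot).
\end{gather*}
Each right-hand side is normalized when $A$ and $B$ are, and none of them
duplicates a subformula.
\end{proof}

\section{Phase Models}\label{sphase}

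Everything in this section is standard. Let $M$ be a commutative monoid
with identity~$e$. For $X,Y\subseteq M$ put
\[
 XY=\{xy: x\in X,\ y\in Y\},\qquad X\lto Y=\{m\in M: mX\subseteq Y\}.
\]
Then $X\lto(Y\lto Z)=XY\lto Z$.

\begin{definition}
A \emph{model} $\cM=(M,J,P,v)$ consists of
\begin{enumerate}
\item[(a)] a commutative monoid $M$ and a submonoid $J$ all of whose
  elements are idempotent;
\item[(b)] a set $P\subseteq M$, the \emph{pole}, with $JP\subseteq P$;
\item[(c)] for each literal $q$ a \emph{fact} $v(q)$, that is, a set of the
  form $X^\perp:=X\lto P$ with $X\subseteq M$.
\end{enumerate}
The \emph{value} $\val{A}=\val{A}_\cM$ of a formula is the fact defined by
\begin{align*}
 \val{q}&=v(q), & \val{A\lto B}&=\val{A}\lto\val{B}, &
 \val{A\with B}&=\val{A}\cap\val{B},\\
 \val{\bot}&=P, & \val{A\otimes B}&=(\val{A}\val{B})^{\perp\perp}, &
 \val{A\oplus B}&=(\val{A}\cup\val{B})^{\perp\perp},\\
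 \val{\one}&=P^\perp, & \val{A\Par B}&=(\val{A}^\perp\val{B}^\perp)^\perp, &
 \val{\bang A}&=(\val{A}\cap J)^{\perp\perp}.
\end{align*}
\end{definition}

\begin{theorem}[Soundness and completeness~\cite{Gir95,Laf97}]\label{tphase}
A sequent $\vdash A$ is derivable if and only if $e\in\val{A}_\cM$ for every
model~$\cM$.
\end{theorem}

Girard~\cite{Gir95} proves completeness for the models in which $J$ consists
of all idempotents of $P^\perp$. Soundness holds for the enriched phase
spaces of Lafont~\cite{Laf97}, which include all our models.

Every fact $H=Y^\perp$ satisfies $H^{\perp\perp}=H$ and $JH\subseteq H$.
Moreover $X\lto H=Y\lto X^\perp$, which does not change when $X$ is replaced
by $X^{\perp\perp}$. So the value of a normalized formula is computed from
the values of its literals and of~$\bot$ by the clauses
\begin{equation}\label{eclauses}
\begin{gathered}
 \val{A\lto B}=\val{A}\lto\val{B},\qquad
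 \val{A\with B}=\val{A}\cap\val{B},\\
 \val{\bang A\lto B}=(\val{A}\cap J)\lto\val{B}.
\end{gathered}
\end{equation}
None of these three clauses mentions the pole.

\section{The Main Encoding}\label{smain}

Throughout this section $A$ is a normalized formula whose literals are among
$q_1,\dots,q_n$, and
\[ N=2n+2. \]

\begin{definition}\label{denc}
For $k\ge1$ consider three versions of a formula $E_k$:
\[
 \underbrace{p\lto\cdots\lto p}_{k\text{ copies}}\lto p,\qquad
 \underbrace{\bot\lto\cdots\lto\bot}_{k\text{ copies}}\lto\bot,\qquad
 \underbrace{\one\Par\cdots\Par\one}_{k\text{ copies}}.
\]
The \emph{encodings} $F_p(A)$, $F_\bot(A)$ and $F_\one(A)$ are obtained from
$A$ by the simultaneous substitution
\[
 \boxed{\ \bot\ \mapsto\ E_N,\qquad
 q_i\ \mapsto\ (E_{N-i}\lto E_N)\quad(1\le i\le n),\ }
\]
using the first, second and third version of $E_k$, respectively.
\end{definition}

The choice of $N$ has an informal explanation, which the proofs do not use.
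A hypothesis ending in $E_N$ consumes $N$ copies of~$p$. The goal $E_{N-i}$
supplies fewer, so no encoded formula helps to prove it. As all the indices
exceed $N/2$, the supply is also too small for two hypotheses of the form
$E_{N-j}$. What remains is the axiom $E_{N-i}\vdash E_{N-i}$.

\begin{lemma}\label{lequiv}
The formulas $F_\bot(A)$ and $F_\one(A)$ are equivalent in Linear Logic.
\end{lemma}

\begin{proof}
We have $(\bot\lto\bot)\equiv\one$ and $(\bot\lto B)\equiv\one\Par B$. Hence
the second and third versions of $E_k$ are equivalent.
\end{proof}

\begin{theorem}\label{tsound}
If $\vdash A$ is derivable, then so is $\vdash F_p(A)$.
\end{theorem}

\begin{proof}
Take any model $\cM=(M,J,P,v)$ and the first version of $E_k$. The set
$R=\val{E_N}_\cM$ is a fact, so $JR\subseteq R$. Thus there is a model
$\cM'=(M,J,R,v')$ with pole $R$ in which
\[ v'(q_i)=\val{E_{N-i}}_\cM\lto R\qquad(1\le i\le n). \]
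The equation $\val{F_p(B)}_\cM=\val{B}_{\cM'}$ holds by definition for
$B=\bot$ and $B=q_i$. By~\eqref{eclauses} it extends to all normalized
formulas in $q_1,\dots,q_n$. By Theorem~\ref{tphase},
$e\in\val{A}_{\cM'}=\val{F_p(A)}_\cM$. As $\cM$ was arbitrary,
$\vdash F_p(A)$ is derivable.
\end{proof}

For the converse we pass from a monoid $M$ to $M\times\mathbb{N}$, with
product $(m,d)(m',d')=(mm',d+d')$ and identity $(e,0)$. We call $d$ the
\emph{level} of $(m,d)$. For $S\subseteq M\times\mathbb{N}$ and
$Y\subseteq M$ put
\[
 S_d=\{m:(m,d)\in S\},\qquad Y^+=\{(m,d): d>0\text{ or }m\in Y\}.
\]
A product lies in $Y^+$ automatically unless both factors have level~$0$.
Therefore
\begin{equation}\label{eplus}
 S\lto Y^+=(S_0\lto Y)^+ .
\end{equation}

The following key lemma is proved in Section~\ref{skey}.

\begin{lemma}\label{lkey}
For every model $\cM=(M,J,P,v)$ there is a model $\cG$, with monoid
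$M\times\mathbb{N}$ and submonoid $J\times\{0\}$, in which the $\bot$-only
formulas $E_k$ satisfy
\[
 \val{E_N}_\cG=P^+,\qquad
 \bigl(\val{E_{N-i}}_\cG\bigr)_0=v(q_i)\lto P\quad(1\le i\le n).
\]
\end{lemma}

\begin{theorem}\label{tfair}
If $\vdash F_\bot(A)$ is derivable, then so is $\vdash A$.
\end{theorem}

\begin{proof}
Take any model $\cM$, and let $\cG$ be given by Lemma~\ref{lkey}. We show by
induction that
\begin{equation}\label{emain}
 \val{F_\bot(B)}_\cG=(\val{B}_\cM)^+
\end{equation}
for every normalized formula $B$ in $q_1,\dots,q_n$. For $B=\bot$ this is
part of the lemma. For $B=q_i$, the lemma and~\eqref{eplus} give
\[
 \val{E_{N-i}}_\cG\lto P^+=\bigl((v(q_i)\lto P)\lto P\bigr)^+=v(q_i)^+,
\]
since $v(q_i)$ is a fact of $\cM$. By~\eqref{eclauses}, the three induction
steps amount to the identities
\begin{gather*}
 X^+\lto Y^+=(X\lto Y)^+,\qquad X^+\cap Y^+=(X\cap Y)^+,\\
 \bigl(X^+\cap(J\times\{0\})\bigr)\lto Y^+=\bigl((X\cap J)\lto Y\bigr)^+.
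\end{gather*}
The second is clear, and the other two are instances of~\eqref{eplus}.

By Theorem~\ref{tphase}, $(e,0)\in\val{F_\bot(A)}_\cG$. By~\eqref{emain},
$e\in\val{A}_\cM$. As $\cM$ was arbitrary, $\vdash A$ is derivable.
\end{proof}

\begin{corollary}[Fairness]\label{cfair}
If one of the four sequents
\[ \vdash A,\qquad\vdash F_p(A),\qquad\vdash F_\bot(A),\qquad\vdash F_\one(A) \]
is derivable, then all of them are.
\end{corollary}

\begin{proof}
The first gives the second by Theorem~\ref{tsound}. The second gives the
third by substituting $\bot$ for~$p$ in a derivation. The third gives the
first by Theorem~\ref{tfair}. The last two are equivalent by
Lemma~\ref{lequiv}.
\end{proof}

Two of the fifteen items concern fragments that do not contain the encoded
formulas. Kanovich quotes the first from~\cite{LW}, and the second is
elementary. Direct proofs are included in Section~\ref{sside}.

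\begin{lemma}\label{lside}
Item (1) of Theorem~\ref{tbot} and item (1) of Theorem~\ref{tunit} hold.
\end{lemma}

\begin{corollary}
All items of Theorems~\ref{tone}, \ref{tbot} and~\ref{tunit} hold.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lnorm} to a sequent and then encode the result. This takes
polynomial time, and the output has at most quadratic size. By
Corollary~\ref{cfair} we obtain reductions from the logic at the left of
each row to the three fragments in that row:
\[
\begin{array}{l|lll}
 & F_p & F_\bot & F_\one\\ \hline
 \MLL & \LL^1(\lto) & \LL^0(\lto,\bot) & \LL^0(\Par,\lto,\one)\\
 \MALL & \LL^1(\lto,\with) & \LL^0(\lto,\with,\bot)
       & \LL^0(\Par,\lto,\with,\one)\\
 \MELL & \LL^1(\lto,\bang) & \LL^0(\lto,\bang,\bot)
       & \LL^0(\Par,\lto,\bang,\one)\\
 \text{full }\LL & \LL^1(\lto,\with,\bang) & \LL^0(\lto,\with,\bang,\bot)
       & \LL^0(\Par,\lto,\with,\bang,\one)
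\end{array}
\]
Conversely, each fragment is contained in the logic at the left of its row,
and this remains so when $\otimes$ or $\Par$ is added. Applying (K1)--(K4)
to the four rows gives items (2)--(5) of all three theorems, as well as item
(1) of Theorem~\ref{tone}. Lemma~\ref{lside} gives the remaining two items.
\end{proof}

\section{The Proof of the Technical Lemmas}\label{stech}

\subsection{Lemma~\ref{lkey}}\label{skey}

\begin{proof}
Define the pole $Q\subseteq M\times\mathbb{N}$ of $\cG$ level by level:
\[
 Q_d=\begin{cases}
  J & \text{if } d=1,\\
  v(q_i)\lto P & \text{if } d=N-i,\ 1\le i\le n,\\
  P & \text{if } d=N,\\
  M & \text{if } d>N,\\
  \emptyset & \text{otherwise.}
 \end{cases}
\]
Thus every element of $Q$ has level $1$ or level at least $N-n=n+2$. We have
$JQ_d\subseteq Q_d$ for all~$d$, so $Q$ is a pole for the submonoid
$J\times\{0\}$. The values of the literals in $\cG$ play no role.

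We claim that
\begin{equation}\label{eshift}
 \bigl(\val{E_k}_\cG\bigr)_d=Q_{d+k}\qquad\text{for all }k\ge n+2,\ d\ge0.
\end{equation}
Note that $\val{E_k}_\cG=Q^k\lto Q$, where $Q^k$ is the set of products of
$k$ elements of~$Q$.

Suppose $(m,d)\in Q^k\lto Q$. Since $(e,1)\in Q$, we have $(e,k)\in Q^k$,
and so $m\in Q_{d+k}$.

Conversely, suppose $m\in Q_{d+k}$, and let $x$ be a product of $k$ elements
of~$Q$.
\begin{enumerate}
\item[(a)] If all the factors have level $1$, then $x=(j,k)$ with $j\in J$.
  Hence $(m,d)x=(mj,d+k)\in Q$.
\item[(b)] Otherwise the level of $x$ is at least $(k-1)+(n+2)\ge2n+3>N$.
  Hence $(m,d)x\in Q$ again.
\end{enumerate}
This proves~\eqref{eshift}. For $k=N$ it says that $\val{E_N}_\cG=P^+$. For
$k=N-i$ and $d=0$ it is the other assertion of the lemma.
\end{proof}

\subsection{Lemma~\ref{lside}}\label{sside}

\begin{proof}
We use Girard's count for constant-only formulas (see~\cite{LW}). In the
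model with monoid $(\mathbb{Z},+)$, $J=\{0\}$ and $P=\{1\}$ we have
$\{a\}^\perp=\{1-a\}$. So a formula built from $\bot,\one$ by
$\otimes,\lto$ has a singleton $\{\#A\}$ as its value, where
\[
 \#\bot=1,\quad\#\one=0,\quad\#(A\otimes B)=\#A+\#B,\quad
 \#(A\lto B)=\#B-\#A.
\]
By~\eqref{eseq} and Theorem~\ref{tphase}, a derivable sequent
$A_1,\dots,A_k\vdash B_1,\dots,B_m$ of such formulas satisfies
\begin{equation}\label{ecount}
 \sum_i\#A_i=1+\sum_j(\#B_j-1).
\end{equation}

\medskip\noindent\textbf{Case of $\LL^0(\otimes,\lto,\one)$.}
Every formula has count $0$, so~\eqref{ecount} forces $m=1$. Conversely,
every formula is equivalent to $\one$, and $\one,\dots,\one\vdash\one$ is
derivable.

\medskip\noindent\textbf{Case of $\LL^0(\otimes,\Par,\bot)$.}
The fragment is in NP by (K1). For hardness we follow the idea
of~\cite{LW}; see also~\cite{HH}. Given positive integers
$m,b,a_1,\dots,a_k$ in unary, it is NP-hard to decide whether the list
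$a_1,\dots,a_k$ splits into $m$ groups, each with sum~$b$. Indeed,
3-Partition is a special case~\cite{GJ}. Write $\bot^a$ for the tensor
product of $a$ copies of~$\bot$, and put $C_1=\bot^{b+1}$ and
$C_{j+1}=C_1\Par C_j$. We show, by induction on $m$ and for all $k\ge0$,
that such a splitting exists if and only if
\[ C_m\vdash\bot^{a_1+1},\dots,\bot^{a_k+1} \]
is derivable.

Let $m=1$. If the sequent is derivable, then $\sum_i a_i=b$
by~\eqref{ecount}. For the converse, rules R$\bot$, R$\otimes$ and
L$\otimes$ lead from $\bot^c\vdash\Phi$ and $\bot^a\vdash\bot^a$ to
$\bot^{c+a}\vdash\bot^{a+1},\Phi$, up to associativity. Start from the axiom
$\bot\vdash{}$ and take this step for $a=a_1,\dots,a_k$.

Let $m>1$. A cut-free derivation can end only with R$\otimes$ or L$\Par$.
With R$\otimes$, one premise would have an empty antecedent and only tensor
powers of~$\bot$ on the right. Such a sequent is false in the Boolean
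reading, hence not derivable. So our sequent is derivable if and only if its
succedent splits into $\Phi,\Phi'$ with both $C_1\vdash\Phi$ and
$C_{m-1}\vdash\Phi'$ derivable. The induction hypothesis completes the proof.
\end{proof}

\end{document}
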